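# Bisimilarity of Pushdown Automata with Name Generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushdown fresh-register automata model recursive programs that read, compare and create names. Murawski, Ramsay and Tzevelekos showed that bisimilarity is undecidable for such machines. We trace this to one feature: a name read from the environment can be returned to a caller. Without that feature, bisimilarity is decidable and ACKERMANN-complete, exactly as over finite alphabets.

The restriction places no bound on the registers, on nondeterminism or on the number of distinct names on the stack. Names created by the automaton may be stored globally and returned. The result therefore extends Sénizergues's theorem on pushdown bisimilarity to recursive programs with name generation. When all registers are local, decidability also holds over ordered alphabets and over every effectively ω-categorical alphabet.

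## 1. Introduction

Register automata [KF94] process letters from an infinite alphabet by keeping a few of them in registers. Fresh-register automata [Tze11] can also create names that have never occurred before. Adding a stack gives a model of recursive programs that allocate objects, channels or nonces.

Over a finite alphabet, bisimilarity survives the addition of a stack, by a theorem of Sénizergues [Sen05]. Over an infinite alphabet it does not. Murawski, Ramsay and Tzevelekos [MRT25] proved bisimilarity decidable for all the usual classes of fresh-register automata, but undecidable for visibly pushdown automata with two registers. This raises the question of whether Sénizergues's theorem has any counterpart for programs with names.

We show that it does. Distinguish names that the automaton *allocates* from names that it *receives*. We call an automaton *confined* if

- allocated names may be used freely, and in particular kept in global registers and returned;
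- received names may be stored, compared and passed to callees, but not returned.

This includes all automata that store only names they have generated. It also includes all automata whose registers are local variables. The resulting picture is as follows.

| No stack | Stack, finite alphabet | Stack, confined | Stack, unrestricted |
|---|---|---|---|
| EXPTIME-complete [MRT25] | ACKERMANN-complete [JS19, ZYLX20] | **ACKERMANN-complete** | undecidable [MRT25] |

Without a stack, one can play the bisimulation game with a small pool of names. That argument is unavailable here: the stacks contain unboundedly many names, and they need not move in step. Instead, we view the lower part of a stack as a family of continuations, each abstracted over the names that may be returned to it. Confinement guarantees that a continuation is only ever applied to names that are fresh for it.

In the finite-alphabet proof, a long play reveals equations between continuations, and each equation eliminates one of finitely many variables. With names, the elimination argument meets two obstacles. An equation may be a symmetry, such as $x\langle a,a'\rangle\sim x\langle a',a\rangle$, which eliminates nothing. It may also define a variable recursively, using names that do not occur on its left-hand side. Freshness lets us generalise each equation to all fresh arguments, and this overcomes both obstacles.

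**Related Work.** Our argument follows the architecture of Jančar's proof of Sénizergues's theorem [Jan14, Jan21]. Balancing, pivot paths and the elimination of variables come from that work and its predecessors [Sen05, Sti00]. The self-correcting computation in Section 7 follows Jančar and Schmitz [JS19]. We give full proofs, because each step has to accommodate binders. The new ingredients are the translation in Section 3 and the treatment of equations with name arguments in Section 4.

Abstraction and concretion are due to Gabbay and Pitts [GP02]. Infinite and rational trees with binders are studied in [KPSV13, MW15]. The symmetries that we attach to continuations are analogues of the characteristic sets and groups of [MRT25].

Reachability is decidable for pushdown automata over infinite alphabets [CK98, MRT14, CL15], and visibly pushdown versions have been used to decide program equivalences [MT12]. We know of no earlier decidability result for bisimilarity of nondeterministic automata that store names on a stack not synchronised by the input.

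**Structure.** Section 2 defines the automata, and Section 3 translates them into grammars. Section 4 develops the equations, which Sections 5 and 6 use to bound the length of Attacker's wins. Section 7 gives the algorithm, and Section 8 treats other alphabets.

## 2. Preliminaries

Let $\mathcal D$ be a countably infinite set of *names*. A *renaming* is a permutation of $\mathcal D$. Orbits are taken under renamings unless stated otherwise. Tuples written $\bar a,\bar y,\bar z$ consist of distinct names.

### 2.1. Bisimilarity

A relation on a labelled transition system is a *bisimulation* if, for each related pair, every step of either member can be answered by an equally labelled step of the other that leads to a related pair. *Bisimilarity*, written $\sim$, is the largest bisimulation. In the associated game, Attacker chooses steps and Defender answers them.

### 2.2. Pushdown fresh-register automata

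**Definition 2.1.** A *pushdown fresh-register automaton* (PDFRA) with $r$ registers has finite sets $Q$ of states, $\Gamma$ of stack tags and $\Sigma=\Sigma_{\rm in}\uplus\Sigma_{\rm new}$ of tags. It has finitely many transitions $(q,t,\varphi,u,\mathit{op},q')$, where $\mathit{op}$ is $\mathsf{nop}$, $\mathsf{push}\,\gamma$ or $\mathsf{pop}\,\gamma$.

The *sources* of a transition are the empty value $\#$, the name being read, the current registers and, for a pop, the saved registers. The guard $\varphi$ is a Boolean combination of equalities between sources. The update $u$ assigns a source to each register.

A configuration $(q,\rho,s,H)$ consists of a state, an assignment $\rho:[1,r]\to\mathcal D\uplus\{\#\}$, a stack $s$ and a history $H$. The stack is a sequence of frames $(\gamma,\eta)$, where $\eta$ is an assignment. The history is a finite set containing all names of $\rho$ and $s$.

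A transition can fire with label $(t,d)$ if its guard holds and, when $t\in\Sigma_{\rm new}$, also $d\notin H$. In that case we say that $d$ is *allocated*. A pop further requires a top frame with tag $\gamma$, whose assignment provides the saved registers. Firing computes a new assignment $\rho'$ using $u$ and adds $d$ to $H$. A push puts $(\gamma,\rho')$ on the stack, and a pop removes the top frame.

As in the π-calculus, allocation has its own tags. Output of a stored name is expressed by a guard equating $d$ with a register.

**Definition 2.2.** Fix a set $O\subseteq[1,r]$ of *global* registers. A source is *safe* if it is $\#$, a current or saved register in $O$, or the name read by an allocating transition. The automaton is *confined* if, for some choice of $O$:

- **(C1)** registers in $O$ are updated from safe sources only;
- **(C2)** in a pop, each register is updated from a safe source or a saved register.

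Guards are unrestricted. The bisimilarity problem asks whether two configurations with the same history are bisimilar.

**Theorem 2.3.** *Bisimilarity of confined PDFRA is decidable and ACKERMANN-complete.*

**Remark 2.4.** The visibly pushdown automata of [MRT25, Section 8] are PDFRA. They satisfy (C1) with $O=\emptyset$, and they satisfy (C2) with $O=[1,r]$. Dropping either condition therefore makes the problem undecidable.

## 3. From automata to nominal grammars

### 3.1. Trees and grammars

Consider finitely many *nonterminals*. Each nonterminal $A$ has a name arity and a list of *valences*, one for each argument position. *Variables* also have valences. A *tree* is a finite or infinite expression built from

$$A\langle\bar a\rangle([\bar y_1]T_1,\dots,[\bar y_m]T_m)\qquad\text{and}\qquad x\langle\bar z\rangle,$$

where the tuples have the prescribed lengths and $[\bar y]$ binds $\bar y$. Trees have finitely many free names and are taken up to renaming of bound names. One may think of bound names as de Bruijn indices.

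Only trees of the form $x\langle\bar z\rangle$ are called *leaves*. The *parameters* of a tree are the free names that occur in its leaves. The root has depth 0, and the height of a finite tree is its greatest depth.

A name is *fresh* for an object if it is not free in it. For an abstraction $X=[\bar y]T$ and $\bar z$ fresh for $X$, the *concretion* $X@\bar z$ is $T$ with $\bar y$ replaced by $\bar z$. The *children* of $A\langle\bar a\rangle(X_1,\dots,X_m)$ are the concretions of the $X_i$. *Descendants* are obtained by taking children zero or more times.

A *substitution* $\sigma$ maps finitely many variables to abstractions of the same valence. It *fits* a tree $E$ if it is defined on the variables of $E$ and the parameters of $E$ are fresh for $\sigma$. In that case $E\sigma$ is obtained by replacing each leaf $x\langle\bar z\rangle$ with $\sigma(x)@\bar z$, avoiding capture.

We write $E[\bar X]$ for the substitution $x_i\mapsto X_i$. We write $A\langle\bar a\rangle(\bar x)$ for the tree whose $i$th argument is $[\bar y]x_i\langle\bar y\rangle$.

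**Definition 3.1.** A *nominal grammar* consists of finitely many orbits of rules

$$A\langle\bar a\rangle(\bar x)\xrightarrow{t,d}R,$$

where $R$ is a finite tree over $\bar x$ whose free names are among $\bar a,d$. If $t\in\Sigma_{\rm in}$, then $R$ has no parameters. If $t\in\Sigma_{\rm new}$, then $d\notin\bar a$ and $d$ is the only possible parameter.

Such a rule gives steps $A\langle\bar a\rangle(\bar X)\xrightarrow{t,d}R[\bar X]$. For $t\in\Sigma_{\rm new}$, the name $d$ must be fresh for the source tree.

Leaves need a behaviour too. An *identification* $\approx$ is an equivalence relation on leaves that is invariant under renaming. Relative to $\approx$, each leaf has a single step, a loop labelled by its $\approx$-class.

Let $\sim_0$ relate all trees. Put $T\sim_{k+1}U$ if every step of either tree can be answered by the other within $\sim_k$. Here we consider only allocations of names fresh for both trees. The *level* $\mathrm{el}(T,U)$ is the greatest $k$ with $T\sim_kU$, or $\infty$ if there is none.

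These relations are invariant under renaming. We may therefore always assume that an allocated name avoids any given finite set. With this observation, the usual inductions show the following.

- Each $\sim_k$ is an equivalence relation.
- Level $\infty$ is bisimilarity, since a tree has finitely many successors for each label.
- If $T\sim_kT'$ and $\mathrm{el}(T,U)<k$, then $\mathrm{el}(T',U)=\mathrm{el}(T,U)$.

For abstractions, $X\sim_kX'$ means $X@\bar z\sim_kX'@\bar z$ for some, equivalently every, $\bar z$ fresh for both.

### 3.2. The translation

**Lemma 3.2.** *Given a confined PDFRA and two configurations with the same history, one can compute in elementary time a nominal grammar and two finite trees without leaves that are bisimilar if and only if the configurations are.*

*Proof.* Omit histories for now. The *head* of $(q,\rho,s)$ consists of $q$, $\rho$ and the top frame $(\gamma,\eta)$, if there is one. Take a nonterminal for each orbit of heads. Its name tuple lists the names of the head in order of first occurrence.

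An *exit* of the head is a pair $(q',\rho')$ such that, apart from a set $Y$ of names not occurring in the head,

- all names of $\rho'$ come from $\rho(O)\cup\mathrm{rng}(\eta)$;
- all names of $\rho'(O)$ come from $\rho(O)\cup\eta(O)$.

There are finitely many exits up to the choice of $Y$, and they form the argument positions. A head with an empty stack has no exits.

Define $⟦q,\rho,s⟧$ by induction on $s$. Its root is given by the head. Its argument for an exit is $[\bar y]⟦q',\rho',s'⟧$, where $s'$ is the stack below the top frame and $\bar y$ lists $Y$, chosen fresh for the configuration. This map commutes with renaming. Hence, for every exit whose set $Y$ is fresh for the configuration, $⟦q',\rho',s'⟧$ is a concretion of an argument.

Consider a transition producing state $q_2$ and assignment $\rho_2$. Let $D=\{d\}$ if it allocates $d$, and $D=\emptyset$ otherwise. For a nop or a push, (C1) shows that the names of $\rho_2(O)$ lie in $\rho(O)\cup D$.

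- For a nop, each exit of the new head, with new names $Y$, is an exit of the old head with new names in $Y\cup D$.
- For a push, an exit $(q',\rho')$ of the new head, with new names $Y$, has the names of $\rho'(O)$ in $\rho(O)\cup D\cup Y$. Each exit of the head of $(q',\rho',s)$, with new names $Y'$, is thus an exit of the old head with new names in $D\cup Y\cup Y'$.
- For a pop, (C1) and (C2) say that $(q_2,\rho_2)$ is an exit with new names in $D$.

In each case the new tree is $R[\bar X]$, where $\bar X$ are the old arguments. The tree $R$ depends only on the old head, the transition and $d$, and its parameters lie in $D$. We take these as the rules.

Steps of configurations and of their trees now correspond exactly, provided allocated names lie outside the history. A name fresh for both trees can be moved outside the history by a renaming that fixes both trees. So the two notions of bisimilarity agree. ∎

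### 3.3. Constants and small trees

Fix a grammar. Let $m$ be its greatest number of arguments, $v$ its greatest valence, and $h\ge1$ a bound on the heights of right-hand sides.

Position $i$ of $A$ is *live* if some path from $A\langle\bar a\rangle(\bar x)$ reaches a leaf with variable $x_i$. A shortest such path applies one rule and then descends along a branch of its right-hand side, using shortest paths for the nonterminals on that branch. These lengths are therefore computable and at most exponential. Fix $b\geq1$ greater than all of them, and put

$$c=b(1+bh),\qquad g=2+b+(4b+c)h .$$

Let $\mathcal V$ contain $(m+1)^b$ variables of each valence from $0$ to $bv$. A *triple* $(\approx,T,U)$ consists of an identification and two trees, all over $\mathcal V$. Its level is $\mathrm{el}(T,U)$ relative to $\approx$.

The *cut* of a tree $W$ at depth $k$ is a decomposition $W=W'\sigma$, defined as follows. Take each subtree $S$ at depth $k$, and each leaf $S$ at a smaller depth. Replace it by $x\langle\bar y\rangle$, using a separate variable $x$, where $\bar y$ lists the names bound above $S$. Set $\sigma(x)=[\bar y]S$. The set $\mathcal V$ suffices for cuts at depth $b$.

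Call a set of trees *closed* if it is closed under renaming and children. A tree is *$s$-small* if it belongs to a closed set with at most $s$ orbits, whose members each have at most $s$ free names. A triple is $s$-small if both of its trees are. Descendants of $s$-small trees are $s$-small.

An *elementary* bound is a tower of exponentials, of absolute constant height, in the stated arguments and the size of the grammar. We write $\Phi$ for a monotone elementary function with $\Phi(s)\ge s$, large enough for each of its finitely many uses below.

**Lemma 3.3.**

1. *A tree $E$ of height at most $s$ is $\Phi(s)$-small. So is $E\sigma$, if the concretions of the values of $\sigma$ are $s$-small.*
2. *A tree reached in $k$ steps from an $s$-small tree is $\Phi(s+k)$-small.*
3. *The $s$-small triples have at most $\Phi(s)$ orbits, which can be listed in elementary time. Whether such a triple has level at least $k$ is decidable in time elementary in $s+k$.*

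*Proof.* (1) A descendant of $E\sigma$ either arises from a node of $E$, giving one orbit per node, or descends from a value of $\sigma$. Its free names are free in $E$ or $\sigma$, or are bound above that node, or belong to an $s$-small tree.

(2) Cut the source tree at depth $k$. The target is $E\sigma$ with $E$ of height at most $k+kh$, and the count in (1) applies.

(3) Choose a representative of each orbit in a closed set. Record its root, and record its children as renamed representatives. This table has elementary size and determines the trees. Conversely, such tables define small trees. The number of identifications is elementary. To evaluate $k$ rounds of the game, it suffices in each round to try the names of the current pair and one further name. ∎

## 4. Equations between continuations

In this section and the next, instances $E\sigma$ are compared using one fixed identification, which we leave implicit. The trees $E$ themselves are compared using a second identification $\approx$.

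We repeatedly use the following *lifting property*. Suppose that $E$ is not a leaf and that $\sigma$ fits $E$. Take allocated names fresh for $E$ and $\sigma$. Then the steps of $E\sigma$ are exactly the instances $E\sigma\to E'\sigma$ of steps $E\to E'$, and $\sigma$ fits $E'$. The last assertion holds because only an allocated name can become a new parameter. A received name may occur anywhere in $\sigma$ without harm.

**Lemma 4.1.** *Let $\sigma,\sigma'$ fit $E$. If $\sigma(x)\sim_\ell\sigma'(x)$ whenever a leaf with variable $x$ is reachable from $E$, then $E\sigma\sim_\ell E\sigma'$.*

*Proof.* For a leaf this is the hypothesis. Otherwise use lifting and induction on $\ell$. ∎

Say that $\sigma$ *respects $\approx$ to level $\ell$* if $w\sigma\sim_\ell w'\sigma$ for all leaves $w\approx w'$ that $\sigma$ fits. The next lemma shows that, when substitution raises the level of a pair, the substitution satisfies a new equation.

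**Lemma 4.2.** *Suppose that $\sigma$ fits $E,F$ and respects $\approx$ to level $\ell$. Let $e=\mathrm{el}(E\sigma,F\sigma)<\ell$, and let $k$ be the level of $(\approx,E,F)$. Then $k\le e$.*

*If $k<e$, then at most $k$ steps lead from $E$ and $F$, in some order, to a leaf $w$ and a tree $J$. Here $\sigma$ fits both, $J$ is not a leaf identified with $w$, and $w\sigma\sim_{e-k}J\sigma$.*

*Proof.* For $j\le\ell$, the relation $E\sim_jF$ implies $E\sigma\sim_jF\sigma$, by induction on $j$. Indeed, if $j\geq1$ and one tree is a leaf, then both are leaves identified by $\approx$. Otherwise lifting applies. Thus $k\le e$.

Now let $k<e$. We maintain a pair of level at most $k-i$, reached in $i$ steps, whose instance has level at least $e-i$. If either tree is a leaf, we stop. The other tree is then not an identified leaf, since the level is finite.

Otherwise Attacker has a step all of whose answers give a smaller level than the current one. Its instance has an answer giving level at least $e-i-1$, and by lifting this is the instance of an answer. In particular $k-i\ge1$, and we can continue with $i+1$. The process stops with $i\le k$. ∎

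Such an equation holds for one choice of names. Since parameters are fresh for $\sigma$, we can use it for all choices.

**Lemma 4.3.** *Suppose that $\sigma$ fits $w=x\langle\bar z\rangle$ and $J$, respects $\approx$ to level $\ell$, and satisfies $w\sigma\sim_\ell J\sigma$.*

1. *If $J$ is a leaf, then $\sigma$ respects to level $\ell$ the least identification containing $\approx$ and $(w,J)$.*
2. *If $J$ is not a leaf, there is a map $K\mapsto K^\circ$ on the trees that $\sigma$ fits such that:*
   - *$K^\circ$ contains only variables of $K$ and $J$, and does not contain $x$;*
   - *$\sigma$ fits $K^\circ$, and $K^\circ\sigma\sim_\ell K\sigma$;*
   - *if $K$ and $J$ are $s$-small, then $K^\circ$ is $\Phi(s)$-small.*

*Proof.* (1) Two newly identified leaves are joined by a chain of $\approx$-pairs and renamed copies of $(w,J)$. If $\sigma$ fits the endpoints, rename the other names in the chain to be fresh for $\sigma$. Each copy of $(w,J)$ is then its image under a renaming that fixes $\sigma$. So every link holds to level $\ell$.

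(2) Divide the free names of $J$ outside $\bar z$ into the set $C$ of those free in $\sigma$ and a tuple $\bar u$ of the others. Choose an ordered pool $P$ of $|\bar z|+|\bar u|$ names fresh for $\sigma$.

For $\bar z'$ fresh for $\sigma$, define $J_{\bar z'}$ by renaming $\bar z$ to $\bar z'$ and $\bar u$ to the first $|\bar u|$ names of $P$ outside $\bar z'$. This renaming can be chosen to fix $\sigma$. Therefore

$$x\langle\bar z'\rangle\sigma\sim_\ell J_{\bar z'}\sigma. \tag{1}$$

Obtain $K^\circ$ by replacing each leaf $x\langle\bar z'\rangle$ with $J_{\bar z'}$, and repeating this inside the inserted trees. Bound names are chosen outside $P$ and fresh for $\sigma$. Since $J$ is not a leaf, the process defines a tree. The only free names it adds lie in $C\cup P$, and the only parameters it adds lie in $P$. It commutes with renamings that fix $C\cup P$ pointwise.

We prove $K\sigma\sim_jK^\circ\sigma$ for all $K$ by induction on $j\le\ell$. If $K$ is not a leaf, the steps of $K^\circ$ are $K^\circ\to K_1^\circ$ for $K\to K_1$, taking allocated names outside $C\cup P$. Lifting and the induction hypothesis settle this case. If $K=x\langle\bar z'\rangle$, combine (1) with the case just proved, applied to $J_{\bar z'}$. Other leaves are unchanged.

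Finally, up to renaming, each descendant of $K^\circ$ is $S^\circ$ for some $S$ in the closed set generated by $K$ and $J$. Each of the at most $2s$ orbits in that set splits into at most $(|C\cup P|+1)^s$ orbits when $C\cup P$ is fixed pointwise. This gives the size bound. ∎

## 5. Bounding sequences with common continuations

**Definition 5.1.** A *ladder* is a sequence of pairs $(E_j\sigma,F_j\sigma)$, $j=1,2,\dots$, whose levels are finite and strictly decreasing. The trees $E_j,F_j$ are over $\mathcal V$ and have height at most $gj$. The substitution $\sigma$ is the same for all $j$ and fits all of them.

Let $N$ be $|\mathcal V|$ plus the number of orbits of pairs of leaves over $\mathcal V$. Given numbers $M_0,\dots,M_N$, define

$$f_0(j)=\Phi(j),\qquad f_{i+1}(j)=\Phi\big(f_i(j+M_i+1)+M_i\big),$$

$$s_i=f_i(1),\qquad L=\sum_{i=0}^N(M_i+1).$$

Note that $s_0\le\dots\le s_N$, and that $s_i$ depends only on $M_0,\dots,M_{i-1}$.

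**Proposition 5.2.** *Let $e\in\mathbb N\cup\{\infty\}$. Suppose that, for each $i\le N$, every $s_i$-small triple of level below $e$ has level at most $M_i$. Then every ladder with levels below $e$ has length at most $L$.*

*Proof.* We transform the ladder in stages, keeping $\sigma$ fixed. At stage $i$ we have an identification $\approx$ and a sequence of pairs $(E_j,F_j)$ such that:

- the $j$th pair is $f_i(j)$-small, and $\sigma$ fits it;
- the instances have strictly decreasing levels $e>e_1>e_2>\cdots$;
- $\sigma$ respects $\approx$ to level $e_1+1$.

Initially $\approx$ is equality, and Lemma 3.3 gives the size condition. If the sequence is ever empty, we stop.

By Lemma 4.2, the triple $(\approx,E_1,F_1)$ has level $k\le e_1<e$. Hence $k\le M_i$. If $k=e_1$, at most $M_i+1$ pairs remain, and we stop.

Otherwise Lemma 4.2 gives an equation $w\sigma\sim_{e_1-k}J\sigma$. Discard the first $k+1$ pairs. All remaining levels are below $e_1-k$.

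If $J$ is a leaf, enlarge $\approx$ using Lemma 4.3(1). If it is not, apply the map of Lemma 4.3(2) to all remaining trees. Neither operation changes the levels of their instances. The tree $J$ is reached in at most $M_i$ steps from an $f_i(1)$-small tree, so Lemmas 3.3 and 4.3 give the size condition for stage $i+1$.

Each passage to a new stage adds an orbit to $\approx$ or permanently removes a variable. This happens at most $N$ times. Stage $i$ accounts for at most $M_i+1$ pairs, which proves the bound. ∎

## 6. Bounding Attacker's strategies

**Proposition 6.1.** *Let $(\approx,T,U)$ be an $s$-small triple of finite level $e$. If every ladder with levels below $e$ has length at most $L$, then $e\le\Phi(s+L)$.*

The rest of this section proves the proposition. Paths include the rules that they use. Every allocated name is chosen *new*, meaning different from all names used earlier in the construction.

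From a pair of positive finite level, there are equally labelled steps that lower the level by exactly one. Repeating this until level 0 gives an *optimal play*. No step of such a play starts at a leaf, because a pair containing a leaf has level 0 or $\infty$.

A path from $A\langle\bar a\rangle(\bar X)$ is *rooted* if it is obtained by substituting $\bar X$ into a path from $A\langle\bar a\rangle(\bar x)$ that meets no leaf. A path that is not rooted visits a child of its first tree. A path is *falling* if it has no rooted subpath of length $b$. Induction on length gives:

> **(F)** The last tree of a falling path is reached in fewer than $b$ steps from a descendant of its first tree.

### 6.1. Balancing

Suppose that $b$ rounds of an optimal play lead from $(T_1,U_1)$, of level $e_1$, to $(T_2,U_2)$, and that the left path is rooted. Write $T_1=A\langle\bar a\rangle(\bar X)$ and $T_2=G[\bar X]$. The tree $G$ is reachable from $A\langle\bar a\rangle(\bar x)$ and has height at most $1+bh$.

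For each live position $i$, choose a path of length less than $b$ from $T_1$ to $X_i@\bar y$. Take all names in its labels, other than $\bar a$, to be new. The names $\bar y$ are allocated along this path. Since $e_1\ge b$, the tree $U_1$ can answer with a path $\pi_i$ to a tree $V_i$ such that

$$X_i@\bar y\sim_{e_1-b+1}V_i .$$

Put $X_i'=[\bar y]V_i$. For a position that is not live, put $X_i'=[\bar y]U_1$ with $\bar y$ new.

The parameters of $G$ were allocated during the $b$ rounds, so they are fresh for both $\bar X$ and $\bar X'$. Lemma 4.1 gives $G[\bar X]\sim_{e_1-b+1}G[\bar X']$. Thus $(G[\bar X'],U_2)$ has level $e_1-b$, the same as $(T_2,U_2)$.

We call this operation *balancing the left side*. Its *result* is $(G[\bar X'],U_2)$, and its *pivot* is $U_1$. Balancing the right side is symmetric.

### 6.2. Phases and the pivot path

We proceed in phases. Each phase fixes an optimal play from its initial pair, which for the first phase is $(T,U)$.

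A side is *eligible* at a position if its next $b$ steps exist and form a rooted path. There is one exception: after the first phase, the side that was not balanced last is ineligible at positions less than $c$.

At the first position where a side is eligible, balance it, preferring the side balanced last. The result starts the next phase. If no such position exists, the construction ends at level 0.

Call a path a *segment* if it consists of at most $b+c$ arbitrary steps followed by a falling path. Suffixes of segments are segments. The first pivot is reached from $T$ or $U$ by a falling path.

We claim that each later pivot is reached from the preceding one by a segment. Say the preceding balancing was on the left, with notation as above, and the next occurs at position $p$.

- If it is again on the left, the new pivot lies on the right path. It is reached from $U_1$ by $b$ steps to $U_2$, at most $c$ further steps, and a falling path.
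- If it is on the right, then $p\ge c$ and the left path up to $p$ is falling. This path passes to a child at least once every $b$ steps. By the height bound on $G$, it visits some $X_i'@\bar z$ within $c$ steps, with $i$ live. The names $\bar z$ were allocated in the play after $U_1$ and do not occur in $\pi_i$. Exchanging $\bar y$ with $\bar z$ in $\pi_i$ therefore gives a path from $U_1$ to $X_i'@\bar z$. The remaining left path is falling and ends at the new pivot.

Concatenating these segments gives the *pivot path*. For any tree $W$ on it, the names allocated later on this path, or in balancings at subsequent pivots, are fresh for $W$. The same holds for a balancing at $W$ itself.

### 6.3. Rooted pieces give ladders

Consider a rooted subpath of the pivot path that starts at $W$ and contains pivots $P_1,P_2,\dots$. Let $W=W'\sigma$ be the cut at depth $b$.

Because the subpath is rooted, $P_j=G_j[\bar Z]$, where $\bar Z$ are the arguments of $W$ and $G_j$ is not a leaf. A step adds at most $h$ to the height, and taking a child does not increase it. By the segment property and (F), the height of $G_j$ is at most $1+j(2b+c)h$.

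Substituting the arguments of $W'$ into $G_j$ gives a tree $K_j$ with $P_j=K_j\sigma$. Every variable of $K_j$ has depth at least $b$, except for those standing for leaves of $W$.

A step lowers the depth of a variable by at most one, and leaves have no grammar steps. Consequently, every path of at most $b$ grammar steps from $P_j$ lifts to a path from $K_j$. This applies to the paths $\pi_i$ and to the $b$ rounds used in the balancing at $P_j$.

The result of that balancing is therefore $(E_j\sigma,F_j\sigma)$ for trees of height at most

$$\big(1+j(2b+c)h\big)+b+bh+(1+bh)\le gj .$$

All their parameters are names allocated after $W$, so $\sigma$ fits them. The tree $G$ used in balancing may mention names that occur in $\sigma$, but never as parameters.

These results have strictly decreasing levels below $e$, so they form a ladder. Hence the subpath contains at most $L$ pivots.

### 6.4. Counting

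Divide the pivot path, from its beginning, into maximal rooted pieces. Each piece after the first starts at a child of the tree that starts the preceding piece. So all pieces start at descendants of $T$ or $U$, which are $s$-small.

By Section 6.3 and Lemma 3.3, the first result in each piece is small, with a bound elementary in $s$. Different results have different levels and thus lie in different orbits. The number of pieces containing a pivot is therefore elementary in $s$. Each piece contains at most $L$ pivots. It follows that the number of phases, and the smallness of their initial pairs, have bounds elementary in $s+L$.

Within a phase, up to the balancing position, both paths are falling after their first $c$ steps. By (F) and Lemma 3.3, all pairs encountered are small, again with a bound elementary in $s+L$. Their levels are distinct, so each phase has elementary length.

Finally, $e$ is the sum of the phase lengths plus $b$ for each balancing. This proves Proposition 6.1. ∎

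## 7. ACKERMANN-completeness for confined automata

Proposition 5.2 needs bounds on the finite levels of small triples. We cannot compute these directly, since we cannot yet recognise level $\infty$. However, Proposition 6.1 shows that any incorrect guess has a bounded counterexample.

Start with $M_0=\dots=M_N=0$ and repeat the following.

1. Compute $s_0,\dots,s_N$ and $L$ as in Section 5. Put $B=\Phi(s_N+L)$.
2. Search for an index $i$ and an $s_i$-small triple whose level lies in $(M_i,B]$.
3. If one is found, set $M_i$ to that level. Otherwise stop.

Each iteration is effective by Lemma 3.3.

**Lemma 7.1.** *The procedure terminates. At termination, every ladder has length at most $L$.*

*Proof.* Let $n_i$ count the orbits of $s_i$-small triples whose level exceeds $M_i$, including those of level $\infty$. Raising $M_i$ decreases $n_i$ and leaves $n_0,\dots,n_{i-1}$ unchanged. Thus $(n_0,\dots,n_N)$ decreases lexicographically, and the procedure terminates.

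Suppose that at termination some $s_i$-small triple has a finite level greater than $M_i$. Choose the least such level $e$, over all $i$. The stopping condition gives $e>B$.

By minimality, the hypothesis of Proposition 5.2 holds for $e$. Proposition 6.1 then gives $e\le\Phi(s_N+L)=B$, a contradiction. Hence no such triple exists, and Proposition 5.2 applies with $e=\infty$. ∎

*Proof of Theorem 2.3.* Apply Lemma 3.2 and compute $s$ such that both resulting trees are $s$-small. Run the procedure above. By Lemma 7.1 and Proposition 6.1, the trees are bisimilar if and only if their level exceeds $\Phi(s+L)$. Lemma 3.3 decides this.

For the upper bound, $N$ is elementary in the input size. One iteration increases all numbers by at most a fixed primitive recursive function of their previous maximum and the input size. Its running time has a bound of the same kind.

We use the length function theorem for the lexicographic order [Sch14]. A descending sequence in $\mathbb N^{N+1}$, controlled by a fixed primitive recursive function, has length bounded at level $N+O(1)$ of the fast-growing hierarchy. As in [JS19], this places the algorithm in ACKERMANN, which is closed under primitive recursive reductions [Sch16].

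For the lower bound, bisimilarity of ordinary pushdown automata without silent moves is ACKERMANN-hard [ZYLX20]. After the standard normalisation, with the top stack symbol kept in the state, these are PDFRA with no registers. Such automata are confined. ∎

## 8. Ordered and other alphabets

The authors of [MRT25] ask how far their results extend to ordered alphabets and nominal automata [BKL14]. For pushdown automata with local registers, our proof applies to a broad class of alphabets.

A countable relational structure $\mathbb A$ is *effectively ω-categorical* if its first-order theory is decidable and the number of automorphism orbits on $\mathbb A^n$ is finite and computable from $n$. Formulas defining those orbits can then be computed [KKLOT19]. Examples include $(\mathbb Q,<)$ and the random graph.

Define pushdown register automata over $\mathbb A$ as in Section 2, with first-order guards and no allocation. Call them *local* if pops update registers only from saved registers or $\#$.

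**Theorem 8.1.** *For every effectively ω-categorical $\mathbb A$, bisimilarity of local pushdown register automata over $\mathbb A$ is decidable. Over $(\mathbb Q,<)$ it is ACKERMANN-complete.*

*Proof.* Read "renaming" as "automorphism of $\mathbb A$" and take $O=\emptyset$. In Lemma 3.2, exits now need no new names. All valences are therefore zero, and each nonterminal carries a tuple from one fixed orbit. There are no binders or parameters, and every substitution fits.

Call a tree $s$-small if it has at most $s$ distinct subtrees. Such a tree is given by a finite graph and a bounded tuple of elements of $\mathbb A$. Small triples thus have finitely many orbits, which can be listed. In each round of the game, it suffices to try one letter from each orbit over the elements of the current pair. The size estimates of Lemma 3.3 follow by counting subtrees.

In Lemma 4.3, an identification is an equivalence on variables. The map $K\mapsto K^\circ$ substitutes for $x$ the regular tree solving $x=J$. No pool is needed, and $K^\circ$ has at most as many distinct subtrees as $K$ and $J$ together.

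The remaining arguments apply as written, with computable bounds in place of elementary ones. Over $(\mathbb Q,<)$, counting orbits and evaluating guards are elementary, so the complexity analysis is unchanged. ∎

## 9. Conclusion

Recursion and name generation together leave bisimilarity decidable, with the same complexity as for ordinary pushdown automata. Undecidability requires that received names can be returned. In our proof, this is the point at which an equation between continuations would no longer generalise to other arguments.

Two boundaries of the result remain open. The reduction in [MRT25] uses two registers that carry received names across pops, and we do not settle the case of exactly one. We have also kept allocation tags separate from input tags. If they are shared, a locally fresh transition can answer a globally fresh one, and the size of the history becomes relevant.
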